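\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\He}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title[Ingham, Beurling and Chernoff on the Heisenberg group]{Theorems of Ingham, Beurling and Chernoff\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonzero square integrable function on the Heisenberg group can vanish on a set of positive measure only if its spectral tail for the sublaplacian has a convergent logarithmic integral. This condition is sharp. It yields Ingham's uncertainty principle for functions vanishing on an arbitrary open set, as conjectured by Bagchi, Ganguly, Sarkar and Thangavelu. We also prove Chernoff's theorem for the sublaplacian, with vanishing at a single point and no symmetry assumption.
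\end{abstract}
\maketitle

\section{Introduction}

A function whose Fourier transform decays exponentially is real analytic, so its zero set is small. This rigidity survives for somewhat slower decay, and the dividing line is drawn by a logarithmic integral. The following theorem of Ingham \cite{I} is a classical instance.

\begin{thm}[Ingham]
Let $\Theta\geq0$ decrease to zero on $[0,\infty)$ and let $\varepsilon>0$. A nonzero continuous function $f$ supported in $[-\varepsilon,\varepsilon]$ with $|\widehat f(\xi)|\leq Ce^{-|\xi|\Theta(|\xi|)}$ exists precisely when $\int_1^\infty\Theta(t)t^{-1}dt<\infty$.
\end{thm}

Levinson \cite{Le} treated the bound $Ce^{-\psi(|\xi|)}$ with $\psi$ increasing. Beurling \cite{Be} went from intervals to sets of positive measure: if the tails of a nonzero finite measure on $\R$ have a divergent logarithmic integral, then its Fourier transform is nonzero almost everywhere (see \cite[Chapter VII]{Ko}).

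On the Heisenberg group $\He^n$ the Fourier transform $\widehat f(\lambda)$ is an operator on $L^2(\R^n)$. Bhowmik, Ray and Sen \cite{BRS} obtained an Ingham theorem in terms of its Hilbert--Schmidt norm. A finer measure of decay uses the Hermite operator $H(\lambda)=-\Delta+\lambda^2|\xi|^2$:
\begin{equation}\label{decay}
\widehat f(\lambda)^*\widehat f(\lambda)\leq Ce^{-2\psi(\sqrt{H(\lambda)})},\qquad\lambda\neq0.
\end{equation}
The main result of \cite{BGST} is the following.

\begin{thm}[Bagchi--Ganguly--Sarkar--Thangavelu]\label{old}
Let $\psi(t)=t\Theta(t)$, where $\Theta\geq0$ decreases to zero. Some nonzero $f\in C_c(\He^n)$ satisfies \eqref{decay} if and only if $\int_1^\infty\Theta(t)t^{-1}dt<\infty$.
\end{thm}

It is conjectured in \cite{BGST} that, when the integral diverges, a nonzero $f$ satisfying \eqref{decay} cannot vanish on any nonempty open set. This was known under three kinds of extra hypothesis: a symmetry condition on $f$ \cite{BGST0}; an additional factor $e^{-2|\lambda|\Theta(|\lambda|)}$ in \eqref{decay} \cite{GT}; or the vanishing of every central Fourier transform $f^\lambda$ on an open subset of $\C^n$ \cite{BGST}. Part (a) of our first theorem proves the conjecture and also covers Levinson's weights. Throughout, $Q=2n+2$, and monotonicity is meant in the weak sense.

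\begin{thm}\label{ingham}
Let $\psi:[0,\infty)\to[0,\infty)$ be either increasing, or of the form $t\Theta(t)$ with $\Theta$ decreasing. Suppose that $\int_1^\infty\psi(t)t^{-2}dt=\infty$ and that $f\in L^1(\He^n)$ satisfies \eqref{decay}. Then $f=0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $f$ vanishes on a nonempty open set.
\item[(b)] $\psi$ is increasing, $\psi(t)\geq(Q+1)\log t$ for large $t$, and $f$ vanishes on a set of positive measure.
\item[(c)] $\psi(t)=t\Theta(t)$ with $\Theta$ decreasing, $\psi(t)\geq t^a$ for some $a>0$ and all large $t$, and $f$ (which is then smooth) vanishes on a set of positive measure, or to infinite order at one point.
\end{enumerate}
If the integral converges, some nonzero $f\in C_c^\infty(\He^n)$ satisfies \eqref{decay}.
\end{thm}

One would like to replace the open set in (a) by a set of positive measure without any further assumption. This is not possible.

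\begin{thm}\label{example}
There are a function $\Theta$ decreasing to zero, with $\int_1^\infty\Theta(t)t^{-1}dt=\infty$, and a nonzero $f\in L^1(\He^n)$ which satisfies \eqref{decay} with $\psi(t)=t\Theta(t)$ and vanishes on a set of positive measure.
\end{thm}

For sets of positive measure the right quantity is, as on the line, the spectral tail. Let $\cL$ be the sublaplacian, and for $f\in L^2(\He^n)$ put
$$\tau_f(R)=\big\|1_{(R,\infty)}(\sqrt{\cL})f\big\|_2 .$$
The central result of this paper is the following analogue of Beurling's theorem. It assumes no smoothness of $f$ and no regularity of the decay. (It is a different theorem from the Beurling--H\"ormander uncertainty principle studied in \cite{T2}.)

\begin{thm}\label{beurling}
If $f\in L^2(\He^n)$ vanishes on a set of positive measure and
\begin{equation}\label{logint}
\int_1^\infty\frac{\log\tau_f(R)}{R^2}\,dR=-\infty,
\end{equation}
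then $f=0$. Conversely, if $\psi\geq0$ is increasing and $\int_1^\infty\psi(t)t^{-2}dt<\infty$, there is a nonzero $f\in C_c^\infty(\He^n)$ with $\tau_f(R)\leq e^{-\psi(R)}$ for all $R\geq0$.
\end{thm}

The difficulty is that a function with spectrum in $\sqrt{\cL}\leq N$ can oscillate at frequency $N^2$ along the centre. Propagation of smallness then costs $e^{CN^2}$ (compare \cite{LL}), while \eqref{logint} supplies only about $e^{-N}$. We therefore propagate smallness from $g$ to the iterates $\cL^pg$ on most of the \emph{same} set (Theorem \ref{key}). To do this we remove the lowest Hermite levels by differential operators, in several stages. Each stage lowers the central frequency and makes the next one affordable. Within a stage we combine Bernstein and Remez inequalities, in the manner of Kovrijkine \cite{Kov}.

Chernoff \cite{Ch} proved that a smooth function on $\R^n$ with $\sum_p\|\Delta^pf\|_2^{-1/(2p)}=\infty$ is determined by its Taylor series at a point. On $\He^n$, versions of this are known for $\cL$ under a symmetry condition \cite{BGST0}, for the full Laplacian when $f$ vanishes on an open set \cite{GT}, and for the special Hermite operators \cite{BGST}. See \cite{BP} for related results on compact groups. The general case of the sublaplacian is posed as an open problem in \cite{GT} and in the last remark of \cite{BGST}. We settle it.

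\begin{thm}\label{chernoff}
Let $f\in C^\infty(\He^n)$ satisfy $\cL^pf\in L^2(\He^n)$ for all $p\geq0$ and $\sum_{p\geq1}\|\cL^pf\|_2^{-1/(2p)}=\infty$. If $f$ vanishes to infinite order at some point, then $f=0$.
\end{thm}

Both proofs transfer the vanishing of $f$ to $\cos(s\sqrt\cL)f$, and from there to real analytic functions. Related passages through the wave and heat flows were used for fractional powers of sublaplacians by Burq and Zuily \cite{BZ} and by Dairbekov \cite{D}.

Section 2 contains the preliminaries. Theorem \ref{chernoff} is proved in Section 3 and Theorem \ref{beurling} in Section 4. Theorems \ref{ingham} and \ref{example} are proved in Section 5.

\section{Preliminaries on Heisenberg groups}

We use the conventions of \cite{BGST}, and refer to \cite{T1} for background.

\subsection{The group and its Fourier transform}
The group $\He^n=\C^n\times\R=\R^{2n}\times\R$ has the product
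$$(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\Im(z\cdot\overline{z'})\big)$$
and the dilations $\delta_r(z,t)=(rz,r^2t)$. The gauge $|(z,t)|=\max(|z|,|t|^{1/2})$ is symmetric and subadditive, so $|x^{-1}y|$ is a left invariant metric. Its balls satisfy $|B(x,r)|=r^Q|B(0,1)|$.

For $\lambda\neq0$ and $z=x+iy$, let
$$\pi_\lambda(z,t)\varphi(\xi)=e^{i\lambda t}e^{i\lambda(x\cdot\xi+x\cdot y/2)}\varphi(\xi+y),\qquad \widehat f(\lambda)=\int f(z,t)\pi_\lambda(z,t)\,dz\,dt .$$
With $d\mu=(2\pi)^{-n-1}|\lambda|^nd\lambda$, the Plancherel and inversion formulas are
$$\|f\|_2^2=\int\|\widehat f(\lambda)\|_{HS}^2\,d\mu,\qquad f(z,t)=\int\operatorname{tr}\big(\pi_\lambda(z,t)^*\widehat f(\lambda)\big)\,d\mu.$$

We have $H(\lambda)=\sum_{k\geq0}(2k+n)|\lambda|P_k(\lambda)$, where the projection $P_k(\lambda)$ has rank $\binom{k+n-1}{k}$. A change of variable in each term gives, for $m\geq0$,
\begin{equation}\label{trace}
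\int\operatorname{tr}m(\sqrt{H(\lambda)})\,d\mu=c_n\int_0^\infty m(\xi)\xi^{Q-1}d\xi,\qquad 0<c_n<\infty.
\end{equation}

\subsection{The sublaplacian}
Let $V_1,\dots,V_{2n}$ denote the left invariant fields $X_j=\partial_{x_j}+\frac12y_j\partial_t$ and $Y_j=\partial_{y_j}-\frac12x_j\partial_t$, and let $T=\partial_t=[Y_j,X_j]$. The sublaplacian $\cL=-\sum_iV_i^2$ is essentially self-adjoint on $C_c^\infty(\He^n)$. The operators $X_j$, $Y_j$, $T$ and $m(\sqrt\cL)$ multiply $\widehat f(\lambda)$ on the right by $-i\lambda\xi_j$, $-\partial_{\xi_j}$, $-i\lambda$ and $m(\sqrt{H(\lambda)})$, respectively.

Suppose that $f\in L^1$ satisfies \eqref{decay} and that $\int_0^\infty e^{-2\psi(\xi)}\xi^{Q-1}d\xi<\infty$. Then \eqref{trace} shows that $f\in L^2$ and
\begin{equation}\label{l2}
\|m(\sqrt\cL)f\|_2^2\leq C\int_0^\infty|m(\xi)|^2e^{-2\psi(\xi)}\xi^{Q-1}d\xi.
\end{equation}

For an even Schwartz function $m$, Fourier inversion gives
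\begin{equation}\label{cos}
m(\sqrt\cL)=\frac1\pi\int_0^\infty\widehat m(s)\cos(s\sqrt\cL)\,ds.
\end{equation}
By Hulanicki's theorem \cite{Hu}, $m(\sqrt\cL)f=f*\kappa_m$, where $\kappa_m$ is a Schwartz function with $\widehat{\kappa_m}(\lambda)=m(\sqrt{H(\lambda)})$ and $\int\kappa_m=m(0)$. If $\widehat m$ is supported in $[-\varepsilon,\varepsilon]$, finite propagation speed \cite{Me} shows that $\kappa_m$ is supported in the closed Carnot--Carath\'eodory ball of radius $\varepsilon$, and hence in $\{|x|\leq\varepsilon\}$.

We fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\chi_R(\xi)=\chi(\xi/R)$.

\subsection{Band limited functions}
For $0<\beta\leq N^2$, let $PW(N,\beta)$ be the space of $g\in L^2(\He^n)$ such that $\widehat g(\lambda)P_k(\lambda)=0$ whenever $(2k+n)|\lambda|>N^2$ or $|\lambda|>\beta$. The space $PW(N):=PW(N,N^2)$ is the range of $1_{[0,N]}(\sqrt\cL)$. The next lemma is a group version of the magnetic Bernstein inequalities of \cite{PT,OT}.

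\begin{lem}\label{bern}
Let $g\in PW(N,\beta)$ with $\|g\|_2\leq1$. Then $g$ is smooth and
\begin{equation}\label{words}
\|V_{i_1}\cdots V_{i_m}T^bg\|_\infty\leq C\,2^mN^{Q/2}\big(N+\sqrt{2m\beta}\big)^m\beta^b.
\end{equation}
For every $x\in\He^n$, the function $(w,u)\mapsto g(x\cdot(w,u))$ extends to an entire function on $\C^{2n}\times\C$, bounded in modulus by
\begin{equation}\label{growth}
CN^{Q/2}\exp\big(C(N|w|+\beta|w|^2+\beta|u|)\big).
\end{equation}
The constants depend only on $n$.
\end{lem}

\begin{proof}
The operators $\xi_j$ and $\partial_{\xi_j}$ change the Hermite level by one, and $\sum_i\|V_ig\|_2^2=\langle\cL g,g\rangle$. So $V_i$ maps $PW(N,\beta)$ into $PW(\sqrt{N^2+2\beta},\beta)$ with norm at most $N$. Also, $T$ preserves $PW(N,\beta)$ and has norm at most $\beta$ there. By inversion, Cauchy--Schwarz and \eqref{trace}, every $h\in PW(N')$ is continuous and $\|h\|_\infty\leq C(N')^{Q/2}\|h\|_2$. Taking $(N')^2=N^2+2m\beta\leq(1+2m)N^2$ gives \eqref{words}.

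Since $(w,u)=\exp(w\cdot V+uT)$, the Taylor series of $g(x\cdot(w,u))$ is
$$\sum_{m,b}\frac{u^b}{m!\,b!}(w\cdot V)^mT^bg(x).$$
By \eqref{words} and $m^m\leq e^mm!$, for complex $(w,u)$ it is majorised, uniformly in $x$, by
$$CN^{Q/2}e^{\beta|u|}\sum_m\bigg(\frac{(CN|w|)^m}{m!}+\frac{(C\sqrt\beta\,|w|)^m}{\sqrt{m!}}\bigg).$$
Cauchy--Schwarz gives $\sum_my^m/\sqrt{m!}\leq\sqrt2\,e^{y^2}$, and \eqref{growth} follows. As the majorant is uniform in $x$, the Taylor remainders along one parameter subgroups tend to zero. So the series represents the function.
\end{proof}

Let $W=V_{i_1}\cdots V_{i_m}$, and let $q$ be an integer with $2q>m+Q/2$. Summing \eqref{words} over dyadic spectral pieces, we find that $Wg$ is continuous for $g$ in the domain of $\cL^q$, and
\begin{equation}\label{sob}
\|Wg\|_\infty\leq C_W\|(1+\cL)^qg\|_2.
\end{equation}

\subsection{Four classical results}\label{classical}
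\begin{enumerate}
\item[(i)] Let $\psi$ be monotone in either sense of Theorem \ref{ingham}, with $\int_1^\infty\psi(t)t^{-2}dt<\infty$. For each $\varepsilon>0$ there is a nonzero even Schwartz function $m$, with $\widehat m$ supported in $[-\varepsilon,\varepsilon]$, such that
$$|m(\xi)|\leq C(1+|\xi|)^{-Q}e^{-\psi(|\xi|)}.$$
To obtain it, take the compactly supported function of Ingham or Levinson \cite{I,Le,Ko}, convolve it with its reflection and with an even smooth bump, and take the Fourier transform.

\item[(ii)] (Paley--Wiener; see \cite{Ko}.) If $v\in L^2(\R)$ is nonzero and supported in $[0,\infty)$, then $\int\log^-|\widehat v(\xi)|\,(1+\xi^2)^{-1}d\xi<\infty$. Here $\log^-y=\max(0,-\log y)$.

\item[(iii)] (Denjoy--Carleman; see \cite{Ko}.) For a positive log-convex sequence $(M_p)$, the conditions $\sum M_p^{-1/p}=\infty$ and $\sum M_p/M_{p+1}=\infty$ are equivalent. If they hold, a smooth function $\phi$ on $\R$ with $|\phi^{(p)}|\leq CM_p$ and $\phi^{(p)}(0)=0$ for all $p$ is zero.

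\item[(iv)] (Remez inequality.) Let $\mathbb D$ be the closed unit polydisc of $\C^\nu$, let $P$ be a polynomial of degree at most $d$, and let $\omega\subset[-1,1]^\nu$ have positive measure. Then
$$\sup_{\mathbb D}|P|\leq(C_\nu/|\omega|)^d\sup_\omega|P|.$$
With the cube $[-1,1]^\nu$ in place of $\mathbb D$, this is the theorem of Brudnyi and Ganzburg \cite{BG}, applied to $\Re(e^{i\theta}P)$. The Bernstein--Walsh inequality, used in each variable, passes to $\mathbb D$ at the cost of a factor $(1+\sqrt2)^{\nu d}$.
\end{enumerate}

\section{An analogue of Chernoff's theorem for the sublaplacian}

\begin{proof}[Proof of Theorem \ref{chernoff}]
Suppose that $f\neq0$ vanishes to infinite order at $x_0$. By essential self-adjointness, $f$ lies in the domain of every power of $\cL$. The numbers $M_p=\|\cL^{p/2}f\|_2$ are positive, since $\cL$ is injective, and log-convex, by the spectral theorem. The hypothesis gives $\sum M_p^{-1/p}=\infty$, and hence $\sum M_p/M_{p+1}=\infty$.

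Fix a word $W=V_{i_1}\cdots V_{i_m}$, possibly empty, and take $q$ as in \eqref{sob}. The function
$$\phi(s)=\big(W\cos(s\sqrt\cL)f\big)(x_0)$$
is smooth and even. By \eqref{sob} and $M_{p+1}/M_p\geq M_1/M_0$,
$$|\phi^{(p)}(s)|\leq C\|\cL^{p/2}(1+\cL)^qf\|_2\leq C'M_{p+2q},$$
with $C'$ independent of $p$ and $s$. Moreover $\phi^{(2p)}(0)=(-1)^pW\cL^pf(x_0)=0$, because $W\cL^p$ is a differential operator. The sequence $(M_{p+2q})_p$ is log-convex and its series of ratios diverges. So $\phi=0$ by (iii) of Subsection \ref{classical}.

By \eqref{cos} and \eqref{sob}, it follows that $W\chi_R(\sqrt\cL)f(x_0)=0$ for all $W$ and all $R>0$. The words $W$ span the left invariant differential operators, so $\chi_R(\sqrt\cL)f$ vanishes to infinite order at $x_0$. This function is real analytic by Lemma \ref{bern}, and hence it is zero. Letting $R\to\infty$ gives $f=0$, a contradiction.
\end{proof}

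\section{Beurling's theorem on the Heisenberg group}

\subsection{Two lemmas}
For a measurable set $E\subset B(0,R)$ and $0<\sigma\leq1$, put
$$E^\sigma=\{x\in E:\ |E\cap B(x,r)|\geq\sigma|B(x,r)|\ \text{ for all }0<r\leq R\}.$$
This set is relatively closed in $E$.

\begin{lem}\label{dens}
$|E\setminus E^\sigma|\leq10^Q\sigma|B(0,R)|$.
\end{lem}

\begin{proof}
For each $x\in E\setminus E^\sigma$ choose a radius $r_x\leq R$ at which the inequality fails. The Vitali lemma gives disjoint balls $B(x_i,r_{x_i}/5)\subset B(0,2R)$ such that the balls $B(x_i,r_{x_i})$ cover $E\setminus E^\sigma$. Hence
$$|E\setminus E^\sigma|\leq\sum_i|E\cap B(x_i,r_{x_i})|\leq5^Q\sigma|B(0,2R)|.\qedhere$$
\end{proof}

\begin{lem}\label{local}
There is a constant $C_0=C_0(n)$ with the following property. Let $g\in PW(1,\beta)$ with $\|g\|_2\leq1$. Let
$$r\geq1,\quad S\geq2,\quad rS\leq A,\quad\beta r^2S^2\leq A,\quad\eta\geq e^{-A},\quad0<\sigma\leq1.$$
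Suppose that $|g|\leq\eta$ on a subset of $B(x,r)$ of measure at least $\sigma|B(x,r)|$. Then, for all integers $a,b\geq0$ (with $0^0=1$),
$$|\cL^aT^bg(x)|\leq\Big(\frac{8na^2}{r^2}\Big)^a\Big(\frac{2b}{r^2}\Big)^b\Lambda\eta,\qquad\Lambda=\exp\Big(\frac{C_0A\log(2/\sigma)}{\log S}\Big).$$
\end{lem}

\begin{proof}
Let $G$ be the entire extension of $(w,u)\mapsto g(x\cdot(rw,r^2u))$, and let $\mathbb D$ be the closed unit polydisc of $\C^{2n+1}$. By \eqref{growth}, $|G|\leq e^{C_1A}$ on $S\mathbb D$, where $C_1=C_1(n)$. So the homogeneous part of $G$ of degree $l$ is at most $e^{C_1A}S^{-l}$ in modulus on $\mathbb D$.

Let $d=\lceil(C_1+1)A/\log S\rceil$, and let $P$ be the Taylor polynomial of $G$ of degree $d$. On $\mathbb D$ we have
$$|G-P|\leq e^{C_1A}S^{-d}\leq e^{-A}\leq\eta.$$
Thus $|P|\leq2\eta$ on a subset of $B(0,1)\subset[-1,1]^{2n+1}$ of measure at least $\sigma|B(0,1)|$. Since $\log S\leq A$, we have $1\leq d\leq(C_1+2)A/\log S$. For a suitable $C_0$, the Remez inequality therefore gives
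$$\sup_{\mathbb D}|G|\leq3(C/\sigma)^d\eta\leq\Lambda\eta.$$

The number $V_{i_1}\cdots V_{i_m}T^bg(x)$ is the derivative $\partial_{s_1}\cdots\partial_{s_m}\partial_u^b$, at the origin, of
$$g\big(x\exp(s_1V_{i_1})\cdots\exp(s_mV_{i_m})\exp(uT)\big).$$
The coordinates of this product of exponentials are polynomials in $(s,u)$. For complex $|s_l|\leq r/m$ and $|u|\leq r^2/2$, its horizontal coordinates have modulus at most $r$, and its central coordinate has modulus at most $\frac12\sum_{l<l'}|s_ls_{l'}|+|u|\leq r^2$. Cauchy's inequalities now bound the derivative by $(m/r)^m\,b!\,(2/r^2)^b\Lambda\eta$. Finally, $\cL^a$ is, up to sign, a sum of $(2n)^a$ words of length $m=2a$.
\end{proof}

\subsection{Smallness of the iterates of $\cL$}

\begin{thm}\label{key}
For each $0<\gamma\leq1$ there is $K=K(n,\gamma)\geq16$ such that the following holds whenever $K<A\leq R$. Let $E\subset B(0,R)$ satisfy $|E|\geq\gamma|B(0,R)|$. Let $g\in PW(1)$ satisfy $\|g\|_2\leq1$, and $|g|\leq e^{-A}$ on $E$. Then there is a set $E'\subset E$ with $|E'|\geq|E|/2$ such that
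$$|\cL^pg(x)|\leq e^{-A/4}\qquad\text{for all }x\in E'\text{ and all integers }0\leq p\leq A/K.$$
\end{thm}

\begin{proof}
\textit{Step 1:} (Removing the lowest levels) Put $g_0=g$ and
$$g_k=\prod_{l=0}^{k-1}\big(\cL^2+(2l+n)^2T^2\big)g,\qquad k\geq1.$$
Then
$$\widehat{g_k}(\lambda)P_i(\lambda)=\prod_{l<k}\lambda^2\big((2i+n)^2-(2l+n)^2\big)\ \widehat g(\lambda)P_i(\lambda).$$
This is zero for $i<k$. For $i\geq k$ it can be nonzero only if $(2i+n)|\lambda|\leq1$, and then each scalar factor lies in $[0,1]$. Hence
\begin{equation}\label{gk}
g_k\in PW\Big(1,\frac1{k+1}\Big),\qquad\|g_k\|_2\leq1.
\end{equation}

Newton's interpolation formula for the monomial $y^m$ is the polynomial identity
$$y^m=\sum_{k=0}^mh_{m-k}(\nu_0,\dots,\nu_k)\prod_{l<k}(y-\nu_l).$$
Here $h_{m-k}$ is the sum of all $\binom mk$ monomials of degree $m-k$ in $k+1$ variables. Substituting the commuting operators $y=\cL^2$ and $\nu_l=-(2l+n)^2T^2$, we obtain
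\begin{equation}\label{newton}
\cL^{2m}g=\sum_{k=0}^mc_{m,k}T^{2(m-k)}g_k,\qquad|c_{m,k}|\leq\binom mk(2k+n)^{2(m-k)}.
\end{equation}

\textit{Step 2:} (From $g_k$ to $g_{k'}$) Suppose that $g_k$ satisfies the hypotheses of Lemma \ref{local} on $B(x,r)$, and let $k<k'\leq r$. Expanding the product shows that $g_{k'}$ is a sum of $2^{k'-k}$ terms of the form $c\,\cL^{2a}T^{2b}g_k$, where $a+b=k'-k\leq r$ and $0\leq c\leq((n+2)r)^{2b}$. By the lemma, each term is bounded at $x$ by
$$((n+2)r)^{2b}\Big(\frac{32na^2}{r^2}\Big)^{2a}\Big(\frac{4b}{r^2}\Big)^{2b}\Lambda\eta\leq(32n)^{2(k'-k)}\Lambda\eta.$$
Therefore, with $e^{C_2}=2(32n)^2$,
\begin{equation}\label{step}
|g_{k'}(x)|\leq e^{C_2r}\Lambda\eta.
\end{equation}

\textit{Step 3:} (Iteration) Put $\sigma=10^{-Q}\gamma/6$, and for $j\geq0$ let
$$K_j=K^{(3/2)^j},\qquad S_j=K_j^{1/4},\qquad r_j=A/K_j,\qquad\sigma_j=2^{-j}\sigma.$$
Choose $K\geq16$ so large that $8\log(n+2)\leq K$, $8\log(8n)\leq K$ and
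\begin{equation}\label{choice}
\sum_{j\geq0}\epsilon_j\leq\frac14,\qquad\text{where }\ \epsilon_j=\frac{C_2}{K_j}+\frac{C_0\log(2/\sigma_j)}{\log S_j}.
\end{equation}
This is possible because $\log S_j=\frac14(3/2)^j\log K$, while $\log(2/\sigma_j)$ grows linearly in $j$.

Since $r_0>1$, there is $J\geq0$ with $r_{J+1}\leq1<r_J$. Set $k_j=\lfloor r_j\rfloor$ for $j\leq J$, and $k_{J+1}=0$. Starting from $E_{J+1}=E$ and $\eta_{J+1}=e^{-A}$, define
$$E_j=(E_{j+1})^{\sigma_j},\qquad\eta_j=e^{\epsilon_jA}\eta_{j+1},\qquad j=J,J-1,\dots,0.$$
We claim that
\begin{equation}\label{claim}
|g_k|\leq\eta_j\ \text{ on }E_j\quad\text{for all }k\leq k_j.
\end{equation}

For $j=J+1$ this is the hypothesis. Assume it for $j+1$, and let $x\in E_j$. By \eqref{gk}, $g_{k_{j+1}}\in PW(1,\beta)$ with $\beta=1/(k_{j+1}+1)\leq1/r_{j+1}$. We also have $1\leq r_j\leq R$, $S_j\geq2$ and
$$r_jS_j\leq A,\qquad\beta r_j^2S_j^2\leq AK_j^{3/2}K_j^{-2}K_j^{1/2}=A.$$
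The set $E_{j+1}$, on which $|g_{k_{j+1}}|\leq\eta_{j+1}$, fills at least the proportion $\sigma_j$ of $B(x,r_j)$. So \eqref{step} gives $|g_k(x)|\leq e^{\epsilon_jA}\eta_{j+1}=\eta_j$ for $k_{j+1}<k\leq k_j$. For $k\leq k_{j+1}$ the bound follows from the induction hypothesis. This proves \eqref{claim}. In view of \eqref{choice},
\begin{equation}\label{allk}
|g_k|\leq e^{-3A/4}\ \text{ on }E_0\quad\text{for all }k\leq A/K.
\end{equation}

\textit{Step 4:} (Conclusion) Let $E'=(E_0)^\sigma$. By Lemma \ref{dens},
$$|E\setminus E'|\leq3\cdot10^Q\sigma|B(0,R)|\leq|E|/2.$$
Let $x\in E'$ and $p=2m+a\leq A/K$, where $a\in\{0,1\}$. For $0\leq k\leq m$ we apply Lemma \ref{local} to $g_k$ with
$$\beta=\frac1{k+1},\qquad S=S_0=K^{1/4},\qquad r=\frac{\sqrt{A(k+1)}}{S_0},\qquad\eta=e^{-3A/4}.$$
Its hypotheses hold by \eqref{gk} and \eqref{allk}, because $1\leq r\leq rS\leq A\leq R$ and $\beta r^2S^2=A$. By \eqref{choice} we have $\Lambda\leq e^{A/4}$. For $b=2(m-k)\leq A/K$ we have $2b/r^2\leq2K^{-1/2}/(k+1)\leq1/(k+1)$. Hence
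$$|\cL^aT^{2(m-k)}g_k(x)|\leq8n\,(k+1)^{-2(m-k)}e^{-A/2}.$$
Apply $\cL^a$ to \eqref{newton} and use $2k+n\leq(n+1)(k+1)$. This gives
$$|\cL^pg(x)|\leq8n\,e^{-A/2}\sum_{k=0}^m\binom mk(n+1)^{2(m-k)}\leq8n\,(n+2)^{p}e^{-A/2}.$$
By the choice of $K$, each of $8n$ and $(n+2)^p$ is at most $e^{A/8}$. The theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{beurling}}
For the converse assertion, take $m$ as in (i) of Subsection \ref{classical}. Then $\kappa_m$ is a nonzero function in $C_c^\infty(\He^n)$, and \eqref{trace} gives $\tau_{\kappa_m}(R)\leq Ce^{-\psi(R)}$. A small multiple of $\kappa_m$ is the required function.

Now assume \eqref{logint}. After a left translation and a normalisation, we may suppose that $\|f\|_2\leq1$ and that $f=0$ on a set $E\subset B(0,1)$ with $|E|>0$.

\medskip
\textit{Step 1:} (Choice of scales) Put
$$A_j=\min\big(\tfrac12\log(1/\tau_f(2^j)),\,2^j\big).$$
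Since $\tau_f$ is decreasing, \eqref{logint} implies $\sum_j2^{-j}A_j=\infty$. The indices with $A_j<2^{j/2}$ contribute a finite amount to this sum. So the set $\mathcal J=\{j\geq j_0:A_j\geq2^{j/2}\}$ satisfies
\begin{equation}\label{div}
\sum_{j\in\mathcal J}2^{-j}A_j=\infty
\end{equation}
for every $j_0$. We take $j_0$ large enough, in terms of $n$ and $|E|$, for the estimates below to hold.

Fix $j\in\mathcal J$, and write $N=2^j$, $A=A_j$ and $f_N=1_{[0,N]}(\sqrt\cL)f$. Then $\sqrt N\leq A\leq N$ and $\|f-f_N\|_2\leq e^{-2A}$. By Chebyshev's inequality, $|f_N|\leq e^{-A}$ on a subset of $E$ of measure at least $|E|-e^{-2A}\geq|E|/2$.

Apply Theorem \ref{key} to $g=N^{-Q/2}f_N\circ\delta_{1/N}\in PW(1)$ and the image of this subset under $\delta_N$, with $R=N$ and $\gamma=|E|/(2|B(0,1)|)$. The constant $K$ is independent of $j$. Scaling back, we obtain a set $E_j'\subset E$ with $|E_j'|\geq|E|/4$ and
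\begin{equation}\label{iter}
|\cL^pf_N(x)|\leq N^{Q/2+2p}e^{-A/4},\qquad x\in E_j',\quad p\leq A/K.
\end{equation}
For every $p$ we also have $\|\cL^pf_N\|_\infty\leq CN^{Q/2}\|\cL^pf_N\|_2\leq CN^{Q/2+2p}$.

\medskip
\textit{Step 2:} (Smallness of the resolvent) Let $v(s,x)$ be a jointly measurable version of $\cos(s\sqrt\cL)f(x)$. Since $e^{-s/2}v\in L^2((0,\infty)\times\He^n)$, the function $s\mapsto e^{-s}v(s,x)$ lies in $L^1\cap L^2(0,\infty)$ for almost every $x$. Its Fourier transform is
$$U(\xi,x)=\int_0^\infty e^{-\zeta s}v(s,x)\,ds,\qquad\zeta=1+i\xi.$$
For each $\xi$ we have $U(\xi,\cdot)=\zeta(\zeta^2+\cL)^{-1}f$, and the integral representation shows that $\zeta(\zeta^2+\cL)^{-1}$ is a contraction on $L^2$.

For $2N\leq\xi\leq4N$ write $U=U_1+U_2$, where
$$U_1(\xi,\cdot)=\zeta(\zeta^2+\cL)^{-1}f_N=\sum_{p\geq0}(-1)^p\zeta^{-2p-1}\cL^pf_N.$$
The series converges uniformly and in $L^2$, since $|\zeta|\geq2N$. Splitting it at $p=A/K$ and using \eqref{iter}, we get
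$$|U_1(\xi,x)|\leq CN^{Q/2}\big(e^{-A/4}+4^{-A/K}\big),\qquad x\in E_j'.$$
On the other hand, $\|U_2(\xi,\cdot)\|_2\leq e^{-2A}$. Hence $\frac1{2N}\int_{2N}^{4N}|U_2(\xi,x)|^2d\xi\leq e^{-2A}$ for all $x$ outside a set of measure at most $e^{-2A}$.

Since $A\geq\sqrt N$ and $K\geq16$, it follows that there is a set $E_j''\subset E_j'$ with $|E_j''|\geq|E|/8$ on which
$$\frac1{2N}\int_{2N}^{4N}|U(\xi,x)|^2d\xi\leq e^{-A/K}.$$
Jensen's inequality gives $\int_{2N}^{4N}\log|U(\xi,x)|\,d\xi\leq-NA/K$ for these $x$. Therefore
\begin{equation}\label{block}
\int_{2^{j+1}}^{2^{j+2}}\frac{\log^-|U(\xi,x)|}{1+\xi^2}\,d\xi\geq\frac{2^{-j}A_j}{17K},\qquad x\in E_j''.
\end{equation}

\medskip
\textit{Step 3:} (Summing over the scales) Put $\Sigma=\sum_{j\in\mathcal J}2^{-j}A_j1_{E_j''}$. The set $F=\{x\in E:\Sigma(x)=\infty\}$ has positive measure. Otherwise $\Sigma$ would be bounded on a set $E^*\subset E$ with $|E\setminus E^*|\leq|E|/16$. But then $|E^*\cap E_j''|\geq|E|/16$ for all $j\in\mathcal J$, and \eqref{div} would give $\int_{E^*}\Sigma=\infty$.

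For almost every $x\in F$, summing \eqref{block} shows that
$$\int_\R\frac{\log^-|U(\xi,x)|}{1+\xi^2}\,d\xi=\infty.$$
By (ii) of Subsection \ref{classical}, $v(s,x)=0$ for almost every $s>0$. Hence, by \eqref{cos}, $\chi_R(\sqrt\cL)f$ vanishes almost everywhere on $F$. This function is real analytic by Lemma \ref{bern}, and $|F|>0$, so it is zero. Letting $R\to\infty$ gives $f=0$. \qed

\section{Ingham's theorem on the Heisenberg group}

\subsection{Proof of Theorem \ref{ingham}}
If the integral converges, the kernel $\kappa_m$, with $m$ as in (i) of Subsection \ref{classical}, is the required function. Suppose from now on that the integral diverges.

\medskip
(a) Let $f=0$ on $B(x_0,2\varepsilon)$. As in \cite{BGST}, we first improve the decay by a convolution. Take $m$ as in (i) for the weight $\sqrt t$ and this $\varepsilon$, and put $h=f*\kappa_m$. Then $h=0$ on $B(x_0,\varepsilon)$. Since $\widehat h(\lambda)=\widehat f(\lambda)m(\sqrt{H(\lambda)})$, the function $h$ satisfies \eqref{decay} with $\psi(t)+\sqrt t$ in place of $\psi(t)$. By \eqref{l2}, $h\in L^2$ and
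$$\tau_h(R)^2\leq C\exp\Big(-\inf_{\xi\geq R}\big(2\psi(\xi)+\sqrt\xi\big)\Big).$$

If $\psi$ is increasing, the infimum is at least $2\psi(R)$. If $\psi(t)=t\Theta(t)$, we consider $\xi\leq R^2$ and $\xi\geq R^2$ separately. The infimum is then at least $\min(2R\Theta(R^2),R)\geq cR\Theta(R^2)$, and
$$\int_1^\infty\frac{\Theta(R^2)}R\,dR=\frac12\int_1^\infty\frac{\Theta(t)}t\,dt=\infty.$$
In both cases $h$ satisfies \eqref{logint}, so $h=0$ by Theorem \ref{beurling}.

The function $m$ is entire and nonzero. Hence, for all but countably many $\lambda$, none of the numbers $m(\sqrt{(2k+n)|\lambda|})$ vanishes. For these $\lambda$ we get $\widehat f(\lambda)=0$, and so $f=0$.

\medskip
(b) Here $\int_0^\infty e^{-\psi(\xi)}\xi^{Q-1}d\xi<\infty$. So \eqref{l2} gives $f\in L^2$ and $\tau_f(R)^2\leq Ce^{-\psi(R)}$, and Theorem \ref{beurling} applies.

\medskip
(c) We verify the Carleman condition, following the computation of \cite{BGST} for $a=1/2$. By \eqref{l2},
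$$\|\cL^pf\|_2^2\leq C\sup_{\xi\geq0}\xi^{4p}e^{-\psi(\xi)}<\infty,$$
so $f$ is smooth by \eqref{sob}. For $\xi\leq p^{2/a}$ we have $\psi(\xi)\geq\xi\Theta(p^{2/a})$, and hence $\xi^{4p}e^{-\psi(\xi)}\leq(4p/\Theta(p^{2/a}))^{4p}$. For $\xi\geq p^{2/a}$ and large $p$ we have $4p\log\xi\leq4\xi^{a/2}\log\xi\leq\psi(\xi)$, and hence $\xi^{4p}e^{-\psi(\xi)}\leq1$. Thus, for large $p$,
$$\|\cL^pf\|_2^{-1/(2p)}\geq c\,\frac{\Theta(p^{2/a})}p.$$
The sum of these terms diverges by the integral test. A smooth function vanishes to infinite order at every density point of its zero set. So under either vanishing hypothesis, Theorem \ref{chernoff} gives $f=0$. \qed

\subsection{Proof of Theorem \ref{example}}
We use successive corrections with widely separated spectra, an idea from the Menshov type correction theorems (compare \cite{NO}). Write $\kappa_R$ for the kernel of $\chi_R(\sqrt\cL)$. As $R\to\infty$ these kernels form an approximate identity in $L^1$. Start with $f_0=\kappa_1$, $N_0=0$, $R_0=2$ and $E_0=B(0,1)$.

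Let $j\geq1$, and suppose that $f_0,\dots,f_{j-1}\in L^1$, $E_{j-1}$ and $R_{j-1}$ have been chosen. Put
$$s_{j-1}=f_0+\dots+f_{j-1},\qquad w=1_{E_{j-1}}s_{j-1},\qquad N_j=R_{j-1}e^{R_{j-1}}.$$
Let $\rho$ be the $1$-periodic function equal to $4^j$ on $[0,4^{-j})$ and to $0$ on $[4^{-j},1)$. Define
$$w_M(z,t)=w(z,t)\big(\rho(Mt)-1\big).$$
As $M\to\infty$, the functions $\rho(Mt)-1$, $|\rho(Mt)-1|$ and $1_{\{\rho(Mt)\neq0\}}$ converge weak-$*$ in $L^\infty$ to their means, which are $0$, $2(1-4^{-j})$ and $4^{-j}$. In particular $w_M*\kappa_{N_j}\to0$ pointwise. The convergence also holds in $L^1$, since $4^j|w|*|\kappa_{N_j}|$ is an integrable majorant. We can therefore fix $M$ such that
$$\|w_M\|_1\leq2\|w\|_1,\qquad\|w_M*\kappa_{N_j}\|_1\leq2^{-j-1},$$
and such that $E_j=E_{j-1}\cap\{\rho(Mt)=0\}$ satisfies $|E_{j-1}\setminus E_j|\leq2\cdot4^{-j}|E_0|$. Next choose $R_j\geq2N_j$ with $\|w_M*\kappa_{R_j/2}-w_M\|_1\leq2^{-j-1}$, and put
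$$f_j=w_M*(\kappa_{R_j/2}-\kappa_{N_j}).$$

Then $\|f_j-w_M\|_1\leq2^{-j}$, and $s_{j-1}+w_M=0$ on $E_j$. Consequently
$$\|s_j\|_{L^1(E_j)}\leq2^{-j},\qquad\|f_j\|_1\leq2\|s_{j-1}\|_{L^1(E_{j-1})}+2^{-j}.$$
So $f=\sum_jf_j$ converges in $L^1$ and vanishes almost everywhere on $\bigcap_jE_j$. This set has measure at least $|E_0|/3$.

By construction, $\widehat{f_j}(\lambda)=\widehat{f_j}(\lambda)1_{[N_j,R_j]}(\sqrt{H(\lambda)})$. The intervals $[N_j,R_j]$ are disjoint and $f_0\neq0$, so $f\neq0$. If $\Omega$ denotes their union, then
$$\widehat f(\lambda)^*\widehat f(\lambda)\leq\|f\|_1^2\,1_\Omega(\sqrt{H(\lambda)}).$$
Define $\Theta=1/R_j$ on $[N_j,N_{j+1})$. This function decreases to zero. Since $t\Theta(t)\leq1$ on $\Omega$, the estimate \eqref{decay} holds with $C=e^2\|f\|_1^2$. Finally, $\int_{R_j}^{N_{j+1}}\Theta(t)t^{-1}dt=1$ for every $j$, so $\int_1^\infty\Theta(t)t^{-1}dt=\infty$. \qed

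\begin{rem}
Theorem \ref{example} shows that some extra condition on $\psi$ is needed to pass from open sets to sets of positive measure in Theorem \ref{ingham}. We do not claim that the growth conditions in (b) and (c) are the weakest possible. The proof of Theorem \ref{key} depends on the polynomial relations between $\cL$ and $T$ on the Hermite levels, and we do not know whether Theorems \ref{beurling} and \ref{chernoff} hold on every stratified group.
\end{rem}

\end{document}
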